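\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\FSa}{\mathrm{B}}
\newcommand{\Fa}{\mathrm{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Short proofs for idempotents of small norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the two theorems of Mudge and Pham on a nonempty subset $S$ of a locally compact group $\Gamma$:
\begin{enumerate}
\item If $\chi_S\in M_{cb}\Fa(\Gamma)$ and $\norm{\chi_S}_{cb}<\frac{1+\sqrt2}{2}$, then $S$ is an open coset.
\item If $\Gamma$ is abelian, $\chi_S\in\FSa(\Gamma)$ and $\norm{\chi_S}<\frac43$, then $S$ consists of at most two cosets of an open subgroup.
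\end{enumerate}
Each follows from a single norm estimate and the fact that $S$ cannot meet a progression in a half-line. The theorems of Saeki and his case analysis, on which the original proofs depend, are not used.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\Gamma$ be a locally compact group. We write $\norm{\cdot}$ for the norm of the Fourier--Stieltjes algebra $\FSa(\Gamma)$, and $\norm{\cdot}_{cb}$ for that of the algebra $M_{cb}\Fa(\Gamma)$ of completely bounded multipliers of the Fourier algebra. The first algebra is contained in the second. The idempotents of both are indicator functions $\chi_S$ of open and closed sets, and the indicator of an open coset has norm $1$ in both.

For abelian $\Gamma$ and nonempty $S$, Saeki showed that $S$ is a coset when $\norm{\chi_S}<\frac{1+\sqrt2}{2}$ \cite{saeki1}, and a union of two cosets when $1<\norm{\chi_S}<\frac{1+\sqrt{17}}{4}$ \cite{saeki2}. For general $\Gamma$, the idempotents of norm $1$ were identified by Ilie and Spronk \cite{IlieSpronk} in $\FSa(\Gamma)$, and by Forrest and Runde \cite{ForrestRunde} and Stan \cite{stan} in $M_{cb}\Fa(\Gamma)$. Stan's theorem covers the range $\norm{\chi_S}_{cb}<\frac2{\sqrt3}$. The sharp constants were found by Mudge and Pham.

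\begin{theorem}[Mudge and Pham \cite{MP}]\label{main}
Let $S$ be a nonempty subset of a locally compact group $\Gamma$.
\begin{enumerate}
\item If $\chi_S\in M_{cb}\Fa(\Gamma)$ and $\norm{\chi_S}_{cb}<\frac{1+\sqrt2}{2}$, then $S$ is an open coset.
\item If $\Gamma$ is abelian, $\chi_S\in\FSa(\Gamma)$ and $1<\norm{\chi_S}<\frac43$, then $S$ is a union of two cosets of an open subgroup, and is not a coset.
\end{enumerate}
\end{theorem}

The sets $\{0,1\}\subseteq\Z/4\Z$ and $\{0,1,2\}\subseteq\Z/6\Z$, whose indicators have norms $\frac{1+\sqrt2}{2}$ and $\frac43$, show that neither constant can be raised.

Both proofs in \cite{MP} build on Saeki's. For (1), Saeki's first theorem is applied to each cyclic subgroup, and a forbidden $3\times3$ submatrix then deals with products. For (2), one lemma of \cite{saeki2} is sharpened, and the reader is sent to that paper for the rest of the argument, which by the account in \cite[Section 3]{MP} divides into many cases with further norm estimates.

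We prove (1) in Theorem \ref{one coset} and (2) in Theorem \ref{two cosets}, using one norm estimate for each. Saeki's two theorems and Stan's theorem are thus reproved along the way. Apart from textbook facts, we need only the following description of $M_{cb}\Fa(\Gamma)$, which is also the tool used in \cite{ForrestRunde}. See \cite{Jolissaint} for a proof, and \cite[Section 1]{ForrestRunde} for the statement with this norm equality.

\begin{theorem}[Gilbert]\label{Gilbert}
For each $\varphi\in M_{cb}\Fa(\Gamma)$ there are vectors $a_x,b_y$ in a Hilbert space such that
\[
\varphi(x^{-1}y)=\ip{a_x}{b_y}\quad(x,y\in\Gamma),\qquad
\sup_x\norm{a_x}\,\sup_y\norm{b_y}=\norm{\varphi}_{cb}\,.
\]
\end{theorem}

Several ingredients of our proofs have earlier sources. Lemma \ref{half-line}(1) is a form of the unboundedness of triangular truncation \cite{KP}, proved by Grothendieck's double limit argument \cite{Grothendieck}; a quantitative version for $\FSa(\Gamma)$ is due to Sanders \cite{Sanders}. Forbidden submatrices were used for this problem in \cite{stan} and \cite{MP}. The bipartite graph language is taken from Levene, who computed the Schur multiplier norm of the matrix in Lemma \ref{matrix} when $\alpha=\beta=0$ \cite[Proposition 5.1(3)]{levene}. The test function in Lemma \ref{alternation} is that of Mudge and Pham, written in factored form.

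The simplification comes from two observations. In (1), the absence of half-lines lets us extend a single failure of the coset property to a walk of length six, which already forces the sharp constant. In (2), the test function excludes the pattern $1,0,1$ as well as the pattern $0,1,0$ treated in \cite{saeki2,MP}, and with both patterns excluded no other estimate is needed.

\section{The bound $\frac{1+\sqrt2}{2}$ in $M_{cb}\Fa(\Gamma)$}

\noindent Throughout this section, $\Gamma$ is a locally compact group and $S$ is a nonempty subset with $\chi_S\in M_{cb}\Fa(\Gamma)$. Put $C:=\norm{\chi_S}_{cb}$. By Theorem \ref{Gilbert} and a rescaling, we have
\begin{equation}\label{factorisation}
\chi_S(x^{-1}y)=\ip{a_x}{b_y},\qquad \norm{a_x}\le C,\quad\norm{b_y}\le1\qquad(x,y\in\Gamma).
\end{equation}

The first lemma holds whatever the value of $C$.

\begin{lemma}\label{half-line}
Let $T$ be $S$ or $S^{-1}$.
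\begin{enumerate}
\item There are no $g,y\in\Gamma$ with $\{n\in\Z\colon g^ny\in T\}=\{0,1,2,\dots\}$.
\item No left translate of $T$ is properly contained in another.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\chi_{S^{-1}}(x^{-1}y)=\ip{b_x}{a_y}$, and we use only that the vectors are bounded, it is enough to treat $T=S$.

(1) For such $g$ and $y$, the number $\ip{a_{g^m}}{b_{g^ny}}$ is $1$ if $n\ge m$ and $0$ if $n<m$. Let $m,n\to\infty$ along subsequences on which $a_{g^m}\to a$ and $b_{g^ny}\to b$ weakly. Taking the limit in $n$ first gives $\ip ab=1$, while taking the limit in $m$ first gives $\ip ab=0$.

(2) Otherwise $gS\subsetneq S$ for some $g$. Take $y\in S\setminus gS$. Then $g^ny\in S$ for $n\ge0$. For $n\ge1$ we have $g^{-n}y\notin S$, because $g^nS\subseteq gS$. This contradicts (1).
\end{proof}

Next comes the norm estimate. We write $\bullet$ for the entrywise product of matrices.

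\begin{lemma}\label{matrix}
Suppose that $x_1,x_2,x_3,y_1,\dots,y_4\in\Gamma$, not necessarily distinct, satisfy
\[
A:=\bigl(\chi_S(x_i^{-1}y_j)\bigr)_{i,j}=
\begin{pmatrix}1&1&0&\alpha\\0&1&1&0\\\beta&0&1&1\end{pmatrix}
\]
for some $\alpha,\beta\in\{0,1\}$. Then $C\ge\frac{1+\sqrt2}{2}$.
\end{lemma}

\begin{proof}
Let $\tau:=\sqrt2-1$, and put
\[
X:=\begin{pmatrix}1&1&-\tau&\tau\\-\tau&1&1&-\tau\\\tau&-\tau&1&1\end{pmatrix},
\qquad
\xi:=\begin{pmatrix}\tau\\1\\1\\\tau\end{pmatrix}.
\]
As $\tau^2+2\tau=1$, the rows of $X$ are orthogonal, so $\norm X^2=\norm\xi^2=2+2\tau^2=4\sqrt2\,\tau$. The entries of $(A\bullet X)\xi$ are $\sqrt2+\alpha\tau^2$, $2$ and $\sqrt2+\beta\tau^2$. By \eqref{factorisation}, they also equal $\ip{a_{x_i}}{c_i}$, where $c_i:=\sum_jX_{ij}\xi_jb_{y_j}$. Hence
\[
8\le C^2\sum_i\norm{c_i}^2\le C^2\norm X^2\sum_j\xi_j^2\norm{b_{y_j}}^2\le C^2\,(4\sqrt2\,\tau)^2,
\]
and so $C\ge\frac1{2\tau}=\frac{1+\sqrt2}{2}$.
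\end{proof}

We can now prove the first part of Theorem \ref{main}.

\begin{theorem}\label{one coset}
If $\norm{\chi_S}_{cb}<\frac{1+\sqrt2}{2}$, then $S$ is an open coset of $\Gamma$.
\end{theorem}

\begin{proof}
It suffices to show that two left translates of $S$ that meet are equal. Indeed, for $s,t\in S$ the set $ts^{-1}S$ meets $S$, so $ts^{-1}$ then lies in the subgroup $H:=\{g\colon gS=S\}$. Thus $S=Hs$, and $S$ is open because $\chi_S$ is continuous.

Form the bipartite graph on two copies of $\Gamma$, the rows and the columns, in which row $x$ is adjacent to column $y$ when $x^{-1}y\in S$. The neighbourhood of row $x$ is $N(x)=xS$, and that of column $y$ is $N(y)=yS^{-1}$. So, by Lemma \ref{half-line}(2), for vertices $v,v'$ on the same side,
\begin{equation}\label{incomparable}
N(v)\ne N(v')\quad\Longrightarrow\quad N(v)\setminus N(v')\ne\emptyset.
\end{equation}

Suppose that two rows $v_1,v_3$ have different neighbourhoods and a common neighbour $v_2$. By \eqref{incomparable} there is $v_0\in N(v_1)\setminus N(v_3)$. Now let $k=3,4,5$ in turn. We have $v_{k-3}\in N(v_{k-2})\setminus N(v_k)$, so these two neighbourhoods differ, and \eqref{incomparable} provides
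\[
v_{k+1}\in N(v_k)\setminus N(v_{k-2}).
\]
The result is a walk $v_0,\dots,v_6$ in which $v_i$ is not adjacent to $v_{i+3}$ for $0\le i\le3$. The rows $v_1,v_3,v_5$ and the columns $v_0,v_2,v_4,v_6$ give a matrix as in Lemma \ref{matrix}, contrary to the hypothesis.
\end{proof}

\section{The bound $\frac43$ in $\FSa(\Gamma)$, with $\Gamma$ abelian}

\noindent Now let $\Gamma$ be a locally compact abelian group, written additively, with dual group $G$. Let $S$ be a nonempty subset with $\chi_S\in\FSa(\Gamma)$ and $\norm{\chi_S}<\frac43$. There is a measure $\mu$ on $G$ such that $\norm\mu=\norm{\chi_S}$ and
\[
\chi_S(\gamma)=\int_G(x,\gamma)\dd\mu(x)\qquad(\gamma\in\Gamma).
\]

\begin{lemma}\label{alternation}
If $w\in S-S$ and $v\in\Gamma$, then the values of $\chi_S$ at $v-w,\,v,\,v+w$ are neither $0,1,0$ nor $1,0,1$.
\end{lemma}

\begin{proof}
Choose $u$ with $u,u+w\in S$, and write $z=(x,w)$. Then
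\begin{align*}
I&:=\int_G(x,u-w)(1+2z)^2\dd\mu(x)=\chi_S(u-w)+4\chi_S(u)+4\chi_S(u+w)\ge8,\\
J&:=\int_G(x,v-w)(1-z)^2\dd\mu(x)=\chi_S(v-w)-2\chi_S(v)+\chi_S(v+w).
\end{align*}
Since $\abs z=1$, we have $\abs{1+2z}^2+2\abs{1-z}^2=9$. Therefore $I+2\abs J\le9\norm\mu<12$, and $\abs J<2$. Either pattern would give $\abs J=2$.
\end{proof}

The rest of the argument is combinatorial.

\begin{lemma}\label{period}
If $w$ and $2w$ belong to $S-S$, then $S+w=S$.
\end{lemma}

\begin{proof}
Suppose not. Replacing $w$ by $-w$ if necessary, we find $v\in S$ with $v-w\notin S$. Put $f(n):=\chi_S(v+nw)$ for $n\in\Z$. We show by induction on $k\ge1$ that
\[
f=0\ \text{ on }[-k,-1]\qquad\text{and}\qquad f=1\ \text{ on }[0,k-1].
\]
This holds for $k=1$. Assume it for $k$, and let $d:=k$ if $k\le2$ and $d:=k-1$ if $k\ge3$. Then $dw\in S-S$, by hypothesis when $k\le 2$ and because $f(0)=f(k-1)=1$ when $k\ge3$. Also $d\le k<2d$, so
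\[
f(k-2d)=0,\quad f(k-d)=1,\qquad f(-k-1+d)=0,\quad f(-k-1+2d)=1.
\]
By Lemma \ref{alternation} with $dw$ in place of $w$, the first two values force $f(k)=1$, and the last two force $f(-k-1)=0$. This completes the induction.

Thus $\{n\colon v+nw\in S\}=\{0,1,2,\dots\}$. As $\FSa(\Gamma)\subseteq M_{cb}\Fa(\Gamma)$, this contradicts Lemma \ref{half-line}(1).
\end{proof}

This yields the second part of Theorem \ref{main}.

\begin{theorem}\label{two cosets}
If $\norm{\chi_S}<\frac43$, then $S$ is a union of at most two cosets of the open subgroup $H:=\{w\in\Gamma\colon S+w=S\}$. If also $\norm{\chi_S}>1$, then $S$ is not a coset.
\end{theorem}

\begin{proof}
The set $S$ is a union of cosets of $H$. Like every Fourier--Stieltjes transform, $\chi_S$ is uniformly continuous \cite[1.3.3]{Rudin}, so $H$ contains a neighbourhood of $0$ and is open.

Let $p,q,r\in S$, and consider the three elements
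\[
p+q-r,\qquad p-q+r,\qquad -p+q+r.
\]
After a permutation of $p,q,r$, any two of them take the form $p\pm(q-r)$, so by Lemma \ref{alternation} no two of them both lie outside $S$. Hence two of them lie in $S$, say $p\pm(q-r)$. Their difference $2(q-r)$ belongs to $S-S$, as does $q-r$, and Lemma \ref{period} gives $q-r\in H$. So among any three elements of $S$, two lie in the same coset of $H$.

The last assertion holds because the indicator of an open coset has norm $1$.
\end{proof}

As in \cite{MP}, the theorem can be restated for measures.

\begin{corollary}
Let $\nu$ be an idempotent measure on a locally compact abelian group $G$, with $1<\norm\nu<\frac43$. Then $\nu=(\gamma_1+\gamma_2)\,m_K$, where $m_K$ is the normalised Haar measure of a compact subgroup $K$, and $\gamma_1,\gamma_2$ are distinct characters of $K$.
\end{corollary}

\begin{proof}
By Theorem \ref{two cosets}, the transform of $\nu$ is the indicator of a disjoint union $(\gamma_1+H)\cup(\gamma_2+H)$ with $H$ open. The annihilator $K$ of $H$ is compact, the characters $\gamma_1,\gamma_2$ have different restrictions to $K$, and $\gamma_im_K$ has transform $\chi_{\gamma_i+H}$.
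\end{proof}

\end{document}
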